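# The brightness limit of single-atom superradiance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms that cross a cavity one at a time can radiate collectively. At weak coupling, phase-aligned atoms produce a photon number quadratic in the number $N$ of atoms arriving per field decay time. Here we determine how bright this emission can be for arbitrary atomic states and at any coupling $g\tau$. We prove that every stream of fresh atoms, however entangled, obeys $4\langle n\rangle^2\le N(N+2)\sin^2[\min(g\tau\sqrt{\langle n\rangle},\pi/2)]$. This extends Dicke's maximum to a lossy, saturating cavity. Unentangled atoms attain the bound asymptotically in $N$, uniformly in the coupling. For $g\tau\le1/5$ and throughout the quadratic regime, they come within the equivalent of seven atoms of it. We also construct an entangled stream that is brighter than every unentangled one at weak coupling.

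**One-sentence summary:** The maximum photon number of a cavity pumped atom by atom is found at all couplings, and no entanglement raises it above the semiclassical optimum for one more atom.

---

Superradiance arises when the fields of several emitters interfere constructively. Dicke showed that $N$ two-level atoms radiate at most $N(N+2)/4$ times as fast as one excited atom [1]. The brightest state is entangled, but parallel dipoles reach the same leading term. Recent work has extended this comparison to spatially extended ensembles, where the maximum rate is known up to constant factors [2, 3].

The emitters need not be present at the same time. Following a prediction for a lossless cavity [4], Kim, Yang, Oh and An sent phase-aligned atoms through a high-Q cavity and observed collective emission with less than one atom in the mode on average [5]. For weak pumping their steady-state photon number is

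$$
\langle n\rangle\approx\tfrac12N\rho_{\rm ee}\theta^2+(N\theta|\rho_{\rm eg}|)^2 . \tag{1}
$$

Here $\theta=g\tau$ is the vacuum Rabi angle, $N$ (their $\langle N_c\rangle$) is the mean number of atoms injected per field decay time, and $\rho_{\rm ee},\rho_{\rm eg}$ are atomic density matrix elements. The quadratic law ends when the pumping parameter $p=N\theta^2$ approaches unity. The same platform has since shown superabsorption [6], driven a photonic engine [7] and produced thresholdless coherent light [8].

Saturation in coherently pumped masers has long been treated semiclassically or numerically for prescribed atomic states [9–11]. Correlated pairs and clusters have also been proposed as stronger pumps [12, 13]. These studies do not say what the best stream is. The closest general result is that of Salvia *et al.* [14], who bounded the energy delivered by independent qubits *without* coherence and showed that coherent qubits exceed that bound. Optimized protocols have been sought numerically [15]. To our knowledge, no sharp limit has been established for coherent or entangled streams.

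We present such a limit and show that it can be reached. The semiclassical equations that appear below are standard. The new results are their optimality among all quantum streams, the finite-$N$ error bounds, and the gain from entanglement.

Our system is the one described by the master equation of Ref. [5], with the restriction on the atomic state removed. The cavity starts empty. Atoms arrive as a Poisson process, and each undergoes one short resonant Jaynes–Cummings interaction with an angle of at most $\theta$. Their joint input state is arbitrary and may even depend on all the arrival times. We require only that the atoms be *fresh*: their state is fixed without feedback from the cavity, its output or the departed atoms.

Let $S(x)=\sin[\min(x,\pi/2)]$. For every $N$, every $\theta$ and at all times, the photon number of any such stream satisfies

$$
\boxed{\,4\langle n\rangle^2\le N(N+2)\,S^2\big(\theta\sqrt{\langle n\rangle}\big)\,} \tag{2}
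$$

(Supplementary Text Section 2.1). At weak coupling this becomes $\langle n\rangle\le\theta^2N(N+2)/4$. Dicke's expression thus reappears, although the atoms never meet and $N$ is only an average.

To interpret Eq. (2), let $\Lambda(N)$ be the positive solution of $2\Lambda=NS(\theta\sqrt\Lambda)$. This is the semiclassical balance between loss and the best possible gain. It equals $(N\theta/2)^2$ to leading order for $p\ll1$. It equals $N/2$ for $p\ge\pi^2/2$, where each atom can deliver a whole photon. Equation (2) states that

$$
\langle n\rangle\le\Lambda\big(\sqrt{N(N+2)}\big)<\Lambda(N+1). \tag{3}
$$

All quantum correlations in the stream are therefore worth less than one extra atom per decay time.

The difficulty in proving this is that an incoming atom may already be entangled with the field, through the atoms that preceded it. However, the field states conditioned on its two levels could each have been produced by some other input. Both therefore obey the bound already established for the preceding atoms, and an induction closes.

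We next consider identical atoms in the state $\sin(\Theta/2)|{\rm e}\rangle+\cos(\Theta/2)|{\rm g}\rangle$, as prepared in Ref. [5]. Let $\theta\le1/5$ and $p\le1$. This covers the whole quadratic range of Ref. [5] at its coupling $\theta=0.18$. For every pulse area $\Theta\in[0,\pi]$ and at all times,

$$
|\langle n\rangle-\alpha^2|\le11p,\qquad 
\dot\alpha=-\alpha+\frac{N\sin(\theta\alpha)\sin(\Theta-\theta\alpha)}{2\alpha},\quad\alpha(0)=0, \tag{4}
$$

with time in units of the field decay time (Section 2.2). Unlike Eq. (1), this is accurate to a bounded number of photons however large $N$ is.

The best pulse area is $\Theta_*=\pi/2+\theta\sqrt{\Lambda(N)}$, for which each Bloch vector crosses the equator halfway through its transit. In the same parameter range, the long-time photon number then satisfies

$$
\Lambda(N-6p)\le\langle n\rangle\le\Lambda(N+1). \tag{5}
$$

The difference from Eq. (1) is appreciable. At $p=1$, $\Theta=\pi/2$ and large $N$, Eq. (1) extrapolates to $\theta^2\langle n\rangle=0.25$, which no stream can reach. The correct value is $0.192$, and the optimum is $0.231$. For $\theta=0.18$ and $N=22$, we find $\Theta_*\simeq0.61\pi$ and a limit of 4.1 photons.

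The limit remains sharp beyond the quadratic range. Let $n_{\rm opt}$ be the supremum of the long-time average $\bar n$ over all fresh streams. Then

$$
\lim_{N\to\infty}\ \sup_{\theta>0}\left|\frac{n_{\rm opt}}{\Lambda(N)}-1\right|=0 \tag{6}
$$

(Section 2.3). Identical unentangled atoms suffice, with the coupling reduced if necessary and switched off for a small fraction of the time.

Entanglement nevertheless helps at the next order. Taking $\theta\to0$ first and then $N$ large, we find (Section 2.4)

$$
\frac{\bar n}{\theta^2}\le\frac{N^2}4+\frac N4+O(1)\ \ \text{for all separable streams},\qquad
\frac{\bar n}{\theta^2}\ge\frac{N^2}4+0.263N\ \ \text{for an entangled stream}. \tag{7}
$$

The entangled stream consists of weakly spin-squeezed [16] blocks. The smallest $c$ for which $\langle n\rangle\le\Lambda(N+c)$ always holds therefore lies between $0.526$ and $1$.

Freshness is essential to Eq. (2). A single excited atom passed through the cavity repeatedly can exceed the bound almost fourfold while $\langle n\rangle\ll1$. This advantage disappears in a bright field. Suppose that the mode always contains the same number of atoms, possibly many, as in an ideal atomic-beam laser [17]. Even with loss during the transit and arbitrary feedback on the atomic preparation,

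$$
\bar n\le\Lambda(N)+1 \tag{8}
$$

(Section 2.5).

These results give a benchmark for any source pumped by a beam of two-level atoms, and they show that phase alignment with the right pulse area extracts nearly all the available brightness. Two questions remain open: the exact value of $c$, and whether a few-atom estimate like Eq. (5) holds for $p>1$, where we prove only Eq. (6). The constants in Eqs. (4) and (5) have not been optimized.

**List of Supplementary Materials**
Materials and Methods
Supplementary Text

---

# Supplementary Materials

## 1 Materials and methods

### 1.1 Model and notation

All results are analytical. Time is measured in field decay times, so the arrival rate is $N$. Between arrivals the field state obeys $\dot\varrho=2a\varrho a^\dagger-n\varrho-\varrho n$, with $n=a^\dagger a$. Atom $j$ arrives at time $t_j$ and acts through

$$
U_j=\exp[\theta_j(a^\dagger\sigma_j-a\sigma_j^\dagger)],\qquad \sigma=|{\rm g}\rangle\langle{\rm e}|,\qquad 0\le\theta_j\le\theta .
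$$

This is the interaction of Ref. [5] up to a choice of field phase. Unless a state is specified, $\langle n\rangle$ includes the average over arrival times.

Mixed states and cavity loss are purified whenever we write state vectors. The photon number never exceeds the number of atoms that have arrived, so all its moments are finite. Each atom adds at most one photon, so $\langle n\rangle\le N/2$.

Put $u(y)=S^2(\theta\sqrt y)$. Its derivative is $\theta^2\sin(2x)/(2x)$ for $x=\theta\sqrt y\le\pi/2$, and zero afterwards. Hence $u$ is concave and nondecreasing, and

$$
\sin^2(\theta_j\sqrt y)\le u(y),\qquad u(y+1)-u(y)\le u(y)/y. \tag{S1}
$$

Since $u(y)/y$ is nonincreasing, $4y^2\le N^2u(y)$ is equivalent to $y\le\Lambda(N)$. For the same reason $\Lambda(N)/N^2$ is nonincreasing.

### 1.2 Two elementary inequalities

Let $b=a-\alpha$ for any complex $\alpha$. Consider a state $|{\rm e}\rangle\psi_{\rm e}+|{\rm g}\rangle\psi_{\rm g}$ with $\rho=\|\psi_{\rm e}\|^2$. The quantity $|\langle b^\dagger\sigma\rangle|^2=|\langle\psi_{\rm g}|b^\dagger\psi_{\rm e}\rangle|^2$ is at most $\rho\|b\psi_{\rm g}\|^2$, and also at most $(1-\rho)\|b^\dagger\psi_{\rm e}\|^2$. Averaging these bounds with weights $1-\rho$ and $\rho$ gives

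$$
|\langle b^\dagger\sigma\rangle|^2\le\rho(1-\rho)\,(\langle b^\dagger b\rangle+1). \tag{S2}
$$

For $|\lambda|+|\lambda'|=1$, convexity of the squared norm gives

$$
\|(\lambda b^\dagger+\lambda'b)\varphi\|^2\le\|b\varphi\|^2+\|\varphi\|^2 . \tag{S3}
$$

## 2 Supplementary text

### 2.1 The bound for arbitrary streams

As in the incoherent bound of Ref. [14], we estimate the gain from one atom and then use concavity. The additional ingredient is the control of entanglement between the field and the incoming atom.

#### 2.1.1 The gain from one atom

Fix the arrival times and angles. Let $m$ be the supremum of $\langle n\rangle$ just before atom $j$ enters, taken over *all* input states of the stream and any ancillas.

Write an input as $|{\rm e}\rangle_j\chi_{\rm e}+|{\rm g}\rangle_j\chi_{\rm g}$. The preceding evolution is an isometry $V$ that does not act on atom $j$. The state at its arrival is thus $|{\rm e}\rangle\psi_{\rm e}+|{\rm g}\rangle\psi_{\rm g}$, with $\psi_{\rm e,g}=V\chi_{\rm e,g}$. After normalization, each nonzero $\chi_{\rm e,g}$ is itself an allowed input. Therefore *each* of $\psi_{\rm e}$ and $\psi_{\rm g}$ has normalized mean photon number at most $m$.

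After the interaction, the excited component is

$$
\psi_{\rm e}'=\cos(\theta_j\sqrt{n+1})\,\psi_{\rm e}-a\,\frac{\sin(\theta_j\sqrt n)}{\sqrt n}\,\psi_{\rm g}.
$$

Abbreviate $\rho=\|\psi_{\rm e}\|^2$, $u=u(m)$ and $v=u(m+1)$. By Eq. (S1) and Jensen's inequality, the first term has squared norm at least $\rho(1-v)$. The second has squared norm at most $(1-\rho)u$.

The interaction conserves excitation number. The triangle inequality therefore bounds the photon gain by

$$
\rho-\|\psi_{\rm e}'\|^2\le\rho-\Big[\sqrt{\rho(1-v)}-\sqrt{(1-\rho)u}\,\Big]_+^2 , \tag{S4}
$$

where $[y]_+=\max(y,0)$. If the bracket is nonnegative, the right side is the expectation of

$$
\begin{pmatrix}v&\sqrt{u(1-v)}\\ \sqrt{u(1-v)}&-u\end{pmatrix}
$$

in the unit vector $(\sqrt\rho,\sqrt{1-\rho})$. If the bracket is negative, the right side is $\rho$, and raising $\rho$ until the bracket vanishes only increases it. In both cases the gain is at most the largest eigenvalue $G(m)\in(0,1]$, which solves

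$$
G^2=(1-G)\,u(m)+G\,u(m+1). \tag{S5}
$$

For $0<y\le1$, we have $G(m)\ge y$ exactly when $y^2\le(1-y)u(m)+yu(m+1)$. Hence $G$ is nondecreasing. The supremum of the photon number after the transit is at most $m+G(m)$.

#### 2.1.2 Balance with cavity loss

Define $M(t)$ by $M(0)=0$, decay $\dot M=-2M$ between arrivals, and jumps $M\to M+G(M)$ at arrivals. By induction, $M(t)$ bounds the photon number for the given arrival times and every input.

The process $M$ depends only on past arrivals, even if the input state depends on future ones. With $\bar M=\mathbb E M$ and $\bar G=\mathbb EG(M)$, the Poisson average therefore obeys

$$
\dot{\bar M}=-2\bar M+N\bar G .
$$

The difference $u(M+1)-u(M)$ is nonincreasing in $M$, whereas $G(M)$ is nondecreasing. Their covariance is thus nonpositive. Averaging Eq. (S5), and then using concavity and Eq. (S1), gives

$$
\begin{aligned}
\bar G^2&\le(1-\bar G)\,\mathbb Eu(M)+\bar G\,\mathbb Eu(M+1)\\
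&\le(1-\bar G)\,u(\bar M)+\bar G\,u(\bar M+1)\le u(\bar M)\,(1+\bar G/\bar M).
\end{aligned} \tag{S6}
$$

Suppose that $\bar M>0$ and $\dot{\bar M}\ge0$, so that $\bar G\ge2\bar M/N$. The function $y^2/(1+y/\bar M)$ increases with $y$, so Eq. (S6) implies

$$
4\bar M^2\le N(N+2)\,u(\bar M).
$$

Thus $\bar M$ strictly decreases whenever it exceeds $\Lambda(\sqrt{N(N+2)})$. It starts at zero and so never exceeds that value. Since $\langle n\rangle\le\bar M$, Eqs. (2) and (3) follow.

### 2.2 Phase-aligned atoms

We work in a frame displaced by the classical solution, as in Hepp's treatment of the classical limit [18], and keep explicit remainders.

#### 2.2.1 Fluctuations about the classical field

Take a complex $\alpha$, and set $z=\theta\alpha$ and $b=a-\alpha$. For the field just before a transit, define

$$
\delta=\langle b\rangle,\quad W=\langle b^\dagger b\rangle,\quad R=\sqrt{W+1}+\theta/2,\quad \Gamma=\tfrac14+\sqrt2R^2 .
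$$

Parametrize the transit by $s\in[0,1]$. Let $|0_s\rangle$ and $|1_s\rangle$ be the injected atomic state and its orthogonal partner, both evolved by $\exp[s(z^*\sigma-z\sigma^\dagger)]$. The elements $\sigma_{ik}=\langle i_s|\sigma|k_s\rangle$ satisfy

$$
\sigma_{00}=-\sigma_{11}\equiv\mu,\qquad|\mu|\le\tfrac12,\qquad|\sigma_{01}|+|\sigma_{10}|=1 .
$$

Write the joint state as $|0_s\rangle\varphi_0+|1_s\rangle\varphi_1$. Then $\varphi_1(0)=0$ and

$$
\frac{d\varphi_i}{ds}=\theta\sum_k(\sigma_{ik}b^\dagger-\sigma_{ki}^*b)\,\varphi_k . \tag{S7}
$$

We have $d\delta(s)/ds=\theta\langle\sigma\rangle$ and $dW(s)/ds=2\theta\,{\rm Re}\langle b^\dagger\sigma\rangle$. By Eq. (S2), the latter is at most $\theta\sqrt{W(s)+1}$. The diagonal terms of Eq. (S7) are anti-Hermitian, and Eq. (S3) bounds the others. Consequently

$$
|\delta(s)-\delta|\le\theta s/2,\qquad\sqrt{W(s)+1}\le R,\qquad\|\varphi_1\|\le\theta sR. \tag{S8}
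$$

Expanding in the moving basis gives

$$
{\rm Re}\langle b^\dagger\sigma\rangle={\rm Re}\Big[\mu\,\delta(s)^*-2\mu\langle\varphi_1|b^\dagger\varphi_1\rangle+\langle\varphi_1|(\sigma_{10}b^\dagger+\sigma_{01}^*b)\varphi_0\rangle\Big].
$$

The last two terms are together at most

$$
\|\varphi_1\|\Big(\|b\varphi_1\|+\sqrt{\|b\varphi_0\|^2+1}\Big)\le\sqrt2\,\theta sR^2 . \tag{S9}
$$

Replacing $\delta(s)$ by $\delta$ in the first term costs at most $\theta s/4$. Integrating over $s$, one atom changes $W$ by

$$
\Delta W\le2\theta\,{\rm Re}[F(z)\delta^*]+\theta^2\Gamma,\qquad F(z)=\int_0^1\mu\,ds .
$$

Cavity loss contributes $-2W-2{\rm Re}(\alpha\delta^*)$ to $\dot W$. A time-dependent $\alpha$ contributes $-2{\rm Re}(\dot\alpha\delta^*)$. All terms linear in $\delta$ cancel if $\alpha$ follows the classical equation, and we obtain

$$
\dot z=-z+pF(z)\quad\Longrightarrow\quad\dot W\le-2W+p\,\Gamma . \tag{S10}
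$$

Now let $\theta\le1/5$ and $p\le1$, with $W(0)=0$. Whenever $W\le4$, we have $R^2<5.5$ and $\Gamma<8$. Thus $W$ cannot cross 4, and Eq. (S10) gives

$$
W\le4p,\qquad R^2<5.5,\qquad\Gamma<8\qquad\text{at all times}. \tag{S11}
$$

#### 2.2.2 The mean amplitude

Starting from the vacuum, $z=x$ and $\delta$ are real. The classical atom has pulse area $\vartheta=\Theta-2xs$. In the real basis,

$$
\mu=\tfrac12\sin\vartheta,\qquad\sigma_{01}=\cos^2(\vartheta/2),\qquad\sigma_{10}=-\sin^2(\vartheta/2).
$$

On the real axis, therefore,

$$
F(x)=\frac{\sin x\,\sin(\Theta-x)}{2x},\qquad F'(x)=-\int_0^1s\cos\vartheta\,ds .
$$

Both $|F|$ and $|F'|$ are at most $1/2$, and $\dot x=-x+pF(x)$ is the classical equation in Eq. (4).

With $h={\rm Re}\langle\varphi_1|\varphi_0\rangle$, we have

$$
{\rm Re}\langle\sigma\rangle=\mu(1-2\|\varphi_1\|^2)+h\cos\vartheta .
$$

Equation (S7) gives

$$
\frac{dh}{ds}=\theta\,{\rm Re}\Big[-\delta(s)+2\langle\varphi_1|b\varphi_1\rangle+2\mu\langle\varphi_1|(b^\dagger-b)\varphi_0\rangle\Big].
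$$

By Eq. (S3), the last two terms are bounded in magnitude by twice Eq. (S9). With Eq. (S8), this yields $|dh/ds+\theta\delta|\le2\theta^2s\Gamma$. Since $h(0)=0$, it follows that $|h+\theta s\delta|\le\theta^2s^2\Gamma$.

One atom therefore changes $\langle a\rangle$ by $\theta F+\theta^2F'\delta+\theta^3\mathcal E$, where

$$
|\mathcal E|\le\int_0^1s^2\big(R^2|\sin\vartheta|+\Gamma|\cos\vartheta|\big)ds . \tag{S12}
$$

Adding loss and subtracting the classical equation, we find

$$
\dot\delta=-[1-pF'(x)]\,\delta+p\theta\,\mathcal E . \tag{S13}
$$

Equation (S11) gives $|\mathcal E|\le\sqrt{5.5^2+8^2}/3<3.25$, and $1-pF'\ge1/2$. Hence $|\delta|\le6.5p\theta$. Finally, $\langle n\rangle-\alpha^2=W+2\alpha\delta$ and $|\alpha|\le N\theta/2$. Therefore

$$
|\langle n\rangle-\alpha^2|\le4p+6.5p^2\le11p,
$$

which is Eq. (4).

#### 2.2.3 The optimal pulse area

Put $x_*=\theta\sqrt{\Lambda(N)}$, so that $2x_*^2=p\sin x_*$ and $x_*\le1/2$. For $\Theta=\pi/2+x_*$, the point $x_*$ is a fixed point of the classical equation. It attracts all real solutions because $p|F'|\le1/2$.

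At this point $\cos\vartheta=-\sin[x_*(1-2s)]$. Pairing $s$ with $1-s$ shows that $F'(x_*)\le0$. Also $|\cos\vartheta|\le|1-2s|/2$ and $\int_0^1s^2|1-2s|\,ds=3/16$. Equations (S11)–(S13) then give

$$
\limsup_{t\to\infty}|\delta|\le p\theta\Big(\frac{5.5}{3}+\frac34\Big)<2.6\,p\theta .
$$

Differentiating the defining equation of $\Lambda$, with $x=\theta\sqrt\Lambda\le1/2$, gives

$$
\frac{d\sqrt\Lambda}{dN}=\frac\theta2\,\frac{\sin x}{x\,(2-x\cot x)}\ge0.44\,\theta .
$$

Hence $\sqrt{\Lambda(N)}-2.6p\theta\ge\sqrt{\Lambda(N-6p)}$. Since $\langle n\rangle\ge|\langle a\rangle|^2$, we obtain $\liminf_{t\to\infty}\langle n\rangle\ge\Lambda(N-6p)$. Together with Eq. (3), this proves Eq. (5).

### 2.3 Attainment in the saturated regime

Equation (3) gives $n_{\rm opt}/\Lambda(N)\le(1+1/N)^2$, so only a lower bound is needed for Eq. (6). It suffices to consider sequences with $N\to\infty$ along which $p$ converges in $[0,\infty]$.

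If the limit is zero, Eq. (5) applies. Otherwise we may lower the coupling to any fixed pumping parameter below both that limit and $\pi^2/2$. Since $2\Lambda/N$ depends continuously on $p$ alone, it is enough to attain $\Lambda$ for each fixed $0<p<\pi^2/2$. In that case $0<x_*<\pi/2$, and we again choose $\Theta=\pi/2+x_*$.

#### 2.3.1 Classical stability

On the real axis,

$$
\frac{F(x)}x=\frac{\cos x_*\sin x\cos x+\sin x_*\sin^2x}{2x^2}.
$$

This decreases strictly on $(0,\pi/2)$ and equals $1/p$ at $x_*$. Moreover $F(0)>0$. The trajectory from the origin therefore converges to $x_*$.

For $z=xe^{i\phi}$, the atomic dipole component perpendicular to $z$ is conserved during a transit. This gives $x\dot\phi=-(p/2)\sin\Theta\sin\phi$. The linearized flow at $x_*$ thus has eigenvalues

$$
-1+pF'(x_*)\le-1,\qquad-\frac{p\cos x_*}{2x_*}<0 .
$$

Its basin of attraction is open and contains the origin. Hence there is a disc $|z(0)|\le d$ on which $z(t)\to x_*$ uniformly.

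#### 2.3.2 Periodic pumping

We alternate a dark interval $T_0$, in which $\theta_j=0$, with a pumping interval $T$. Let $\eta=e^{-2T_0}\le1/2$. The dark interval acts as a beam splitter with a vacuum mode $w_1$:

$$
a'=\sqrt\eta\,a+\sqrt{1-\eta}\,w_1,\qquad a_{\rm lost}=\sqrt{1-\eta}\,a-\sqrt\eta\,w_1 .
$$

To decompose the cavity state, imagine heterodyning the lost light. No measurement is actually required. The measured quantity is $\beta=a_{\rm lost}+w_2^\dagger$, where $w_2$ is another vacuum mode. For $\alpha_0=\sqrt{\eta/(1-\eta)}\,\beta$,

$$
a'-\alpha_0=\frac{w_1-\sqrt\eta\,w_2^\dagger}{\sqrt{1-\eta}} .
$$

Whatever happened in earlier cycles, each pumping interval therefore starts in a mixture of states with centers $\alpha_0$ satisfying

$$
\mathbb EW=\frac{\eta}{1-\eta}\le1,\qquad\mathbb E|\theta\alpha_0|^2\le\frac{\eta p}2+\theta^2 .
$$

The second inequality uses $\langle n\rangle\le N/2$.

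For $\theta\le1$, Eq. (S10) implies $\dot W\le C(W+1)$ with an absolute constant $C$. Applying this to each component gives $\theta^2\mathbb EW(t)\le2\theta^2e^{CT}$, which tends to zero at fixed $T$.

We now use $\|a\psi\|\ge|\alpha|-\sqrt W$, and Markov's inequality for the event $|\theta\alpha_0|>d$. Uniformly over cycles, this gives

$$
\liminf_{N\to\infty}\theta^2\bar n\ge\Big(1-\frac{\eta p}{2d^2}\Big)\frac1{T+T_0}\int_0^T\min_{|z(0)|\le d}|z(t)|^2\,dt .
$$

Letting $T\to\infty$ and then $T_0\to\infty$, the right side tends to $x_*^2=\theta^2\Lambda(N)$. This proves Eq. (6).

### 2.4 The advantage of entanglement

Fix $N$. In the Heisenberg picture,

$$
a(t)=a_{\rm vac}(t)+\sum_{t_j<t}\theta_je^{-(t-t_j)}\int_0^1\sigma_j(s)\,ds,
$$

where $a_{\rm vac}$ annihilates the initial state $\chi$. During transit $j$, it follows that $\|a\chi\|\le\theta\sum_{i\le j}e^{-(t_j-t_i)}$. This sum has uniformly bounded moments.

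Since $d\sigma_j/ds=\theta_j a\sigma_{z,j}$, replacing $\sigma_j(s)$ by its input value changes $\langle n\rangle/\theta^2$ by $O(\theta^2)$, uniformly in time and in the input. For $\theta_j=\theta$, time integration gives

$$
\frac{\bar n}{\theta^2}=\limsup_{T\to\infty}\frac1{2T}\,\mathbb E\sum_{t_i,t_j<T}e^{-|t_i-t_j|}\langle\sigma_i^\dagger\sigma_j\rangle+O(\theta^2). \tag{S14}
$$

#### 2.4.1 Separable streams

By linearity it suffices to treat product states, with excited populations $\rho_j$. For $i\ne j$,

$$
|\langle\sigma_i^\dagger\sigma_j\rangle|\le\tfrac12[\rho_i(1-\rho_i)+\rho_j(1-\rho_j)].
$$

Smaller angles only reduce the resulting bound. With $H_j=\sum_{i\ne j}e^{-|t_i-t_j|}$, atom $j$ contributes to the sum in Eq. (S14) at most

$$
\max_{0\le\rho\le1}[\rho+H_j\rho(1-\rho)]\le\frac{H_j}4+\frac12+\frac1{1+H_j}.
$$

For a typical Poisson arrival, $\mathbb EH_j=2N$. Also $H_j$ is at least $e^{-1}$ times a Poisson variable of mean $2N$, so $\mathbb E(1+H_j)^{-1}=O(1/N)$. Multiplying by $N/2$ gives the first part of Eq. (7).

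#### 2.4.2 An entangled stream

Divide time into windows of length 2. Prepare the $L$ atoms of each window in

$$
\sqrt{1-\epsilon^2}\,|D_0\rangle-\epsilon|D_2\rangle .
$$

Here $|D_k\rangle$ is the symmetric state with $k$ atoms in $|-\rangle$ and the rest in $|+\rangle$, where $|\pm\rangle=(|{\rm e}\rangle\pm|{\rm g}\rangle)/\sqrt2$. Windows with $L<2$ have exponentially small probability and may be treated arbitrarily.

Write $\sigma_j=X_j-iY_j$. Then $\langle\sigma_j^\dagger\sigma_j\rangle=1/2$ and $\langle\sigma_j\rangle=1/2-2\epsilon^2/L$. For distinct atoms in one window, counting the flipped spins gives

$$
\langle X_iX_j\rangle=\frac14-\frac{2\epsilon^2}L+O(L^{-2}),\qquad
\langle Y_iY_j\rangle=\frac\kappa L+O(L^{-2}),
$$

where $\kappa=\epsilon^2+\epsilon\sqrt{(1-\epsilon^2)/2}$.

The number $L$ concentrates at $2N$. Every pair of distinct atoms thus has correlation $1/4-\epsilon^2/N+o(1/N)$, with an extra $\kappa/(2N)$ if both lie in the same window. Per unit time, the exponential weights sum to $2N^2$ over all ordered pairs, and to $(1+e^{-2})N^2$ over those sharing a window. Equation (S14) becomes

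$$
\lim_{\theta\to0}\frac{\bar n}{\theta^2}=\frac{N^2}4+\frac N4+N\Big[\frac{1+e^{-2}}4\,\kappa-\epsilon^2\Big]+o(N).
$$

For $\epsilon=1/7$ the bracket exceeds $0.0137$. This proves the second part of Eq. (7).

### 2.5 Feedback and overlapping atoms

If one excited atom makes every transit, all the input operators $\sigma_j$ in Section 2.4 are the same operator. At fixed $t$ and as $\theta\to0$,

$$
\frac{\langle n\rangle}{\theta^2}\to\mathbb E\Big(\sum_{t_j<t}e^{-(t-t_j)}\Big)^2 .
$$

The right side approaches $N^2+N/2$ for large $t$, in violation of Eq. (2).

For Eq. (8), let atoms enter at deterministic times, so that exactly $N\tau$ of them are in the mode at all times, with $\tau$ the transit time. Each has a resonant coupling of magnitude at most $g=\theta/\tau$. Loss acts continuously. Arbitrary operations are allowed on the output light and on atoms outside the mode.

Write the excited population of atom $j$ as $\sin^2\xi_j$, with $0\le\xi_j\le\pi/2$. Equation (S2) gives a speed limit of Mandelstam–Tamm type [19],

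$$
|\dot\xi_j|\le g\sqrt{\langle n\rangle+1}.
$$

Let $n_j$ be the photon number averaged over transit $j$. By concavity of the square root, that atom releases

$$
\sin^2\xi_{\rm in}-\sin^2\xi_{\rm out}=\sin(\xi_{\rm in}-\xi_{\rm out})\sin(\xi_{\rm in}+\xi_{\rm out})\le S\big(\theta\sqrt{n_j+1}\big)
$$

photons. The intracavity atom number is constant, so the average of $n_j$ over atoms equals $\bar n$. Photon balance and Jensen's inequality give

$$
2\bar n\le NS\big(\theta\sqrt{\bar n+1}\big).
$$

If $\bar n+1\le\Lambda$, there is nothing to prove. Otherwise, because $u(y)/y$ is nonincreasing,

$$
\bar n\le\sqrt{\Lambda(\bar n+1)}\le\tfrac12(\Lambda+\bar n+1),
$$

which is Eq. (8).
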